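\documentclass[aps,pre,amssymb,twocolumn,amsmath,10pt]{revtex4}

\begin{document}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\cI{\mathcal{I}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}

\title{Nearly optimal language trees from a linear number of discriminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a dendrogram of $m$ languages from the errors made in discriminating pairs of them. Its squared cophenetic coefficient is within any given $\delta$ of the maximum over all dendrograms. The distances may be unbounded and may violate the triangle inequality. For large $m$ the construction uses $O(\kappa/\delta^2)$ discriminations per language, where $\kappa$ bounds the ratio between the mean square and the variance of the distances. This number is optimal when the pairs are chosen in advance. The computing time is almost linear in $m$, and its exponential growth with $\kappa$ is unavoidable under a standard complexity hypothesis.
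\end{abstract}

\maketitle

\section{Introduction and Motivations}

Written text carries enough information to arrange languages in a tree. The required distances have been extracted from data compression \cite{BCL}, from the perplexity of language models \cite{GPA} and, recently, from multilingual transformers \cite{Zhao} and phoneme statistics \cite{Mavridis}.

We start from the proposal of Mariano, Parisi and Pascazio \cite{MPP}. They trained a neural network on each pair out of 21 languages, converted its errors into distances, and applied the average linkage, which they preferred because of its cophenetic coefficient, $c\simeq0.82$. They also found that the triangle inequality fails in about 17\% of the cases and that the method deteriorates on larger sets. Two questions remain. Can one find the dendrogram with the \emph{best} coefficient, even for such irregular distances? And must one train a network on all $m(m-1)/2$ pairs of $m$ languages?

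The first question is an old one in numerical taxonomy \cite{SR,Farris}. It amounts to fitting an ultrametric by least squares \cite{Hartigan}, which is NP-hard \cite{KM}. Let $c_*$ be the best coefficient. The strongest published guarantee known to us is that of Ailon and Charikar \cite{AC}, whose algorithm reads all the distances and achieves
\beq
1-c^2\le O(\ln m\,\ln\ln m)\,(1-c_*^2).
\label{ac}
\eeq
For any fixed $c_*<1$ this bound becomes void as $m$ grows. The later constant-factor results \cite{CDKPT,AKLL} concern the absolute rather than the squared deviations. Nearly optimal trees are known for other objectives, based on the sizes of the subtrees, when the data are bounded and dense \cite{Vainstein} or metric \cite{AV}. The number of pairs to be examined has been studied for flat partitions of binary data \cite{Bressan,GS,Garg}.

We shall obtain $c^2\ge c_*^2-\delta$, for any $\delta>0$, from a number of trainings that is linear in $m$. No model of language evolution is assumed. The cost is governed by a single parameter, the relative width of the histogram of the distances, and we determine how. The work is analytical, and no new data are presented.

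We build on two known ideas. Goldreich, Goldwasser and Ron \cite{GGR} guess the labels of a small sample and then place the other points block by block (see \cite{AFK} for assignment problems). Vainstein \emph{et al.}\ \cite{Vainstein} combine this with a coarse-grained tree. The new difficulty is that only the second moment of our distances is under control, while all errors must be small compared to their variance.

The setting and the results are given in Sec.~\ref{sec:dist}. The construction is described in Sec.~\ref{sec:method} and its accuracy is proved in Sec.~\ref{sec:tree}. In Sec.~\ref{sec:runs} we bound the number of trainings from below. Section~\ref{sec:concl} contains our conclusions, and Appendix~\ref{sec:time} the lower bound on the computing time.

\section{Distance, linkage and dendrograms}
\label{sec:dist}

\subsection{Errors and distances}

A ``run'' trains a discriminator on two languages $i\ne j$ and returns a symmetrized error $\epsilon_{ij}$. In Ref.~\cite{MPP} the distance is $d_{ij}=1/\epsilon_{ij}-1$. We only assume that a run returns the entry $d_{ij}$ of a fixed symmetric matrix, whose off-diagonal entries are finite, non-negative and not all equal.

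Let $\av{X}$ be the average of $X_{ij}$ over all $i\ne j$, and $\|X\|^2=\av{X^2}$. Products of matrices are taken entry by entry. For vectors we write $x\cdot y=m^{-1}\sum_ix_iy_i$ and $\|x\|^2=x\cdot x$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants, and $x_+=\max(x,0)$.

Set $\mu=\av d$ and $\sigma=\|d-\mu\|$, and let $\kappa$ be a known upper bound
\beq
\kappa\ge\frac{\|d\|^2}{\sigma^2}=1+\frac{\mu^2}{\sigma^2}.
\label{kappa}
\eeq
In similarity search, $\mu^2/2\sigma^2$ is called the intrinsic dimension of the data \cite{CNBM}. It need not grow with $m$. If a fraction $p$ of the pairs are at distance at most $\mu/2$, then $\sigma^2\ge p\mu^2/4$ and one can take $\kappa=1+4/p$. For well separated families of comparable size, $\kappa$ can thus be taken of the order of the number of families.

\subsection{Cophenetic coefficient}

We identify a dendrogram with its cophenetic distance $u_{ij}\ge0$, the height at which $i$ and $j$ are joined. This is an ultrametric,
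\beq
u_{ij}\le\max(u_{ik},u_{kj}),
\eeq
in which distinct points are allowed to be at distance zero. The leaves can be ordered, starting from any prescribed one, so that $u_{ij}$ is the largest of the ``gaps'' $u_{l,l+1}$ with $i\le l<j$. It suffices to draw the tree without crossings. Conversely, any non-negative gaps define an ultrametric.

The cophenetic coefficient \cite{SR} is
\beq
c(u)=\frac{\av{d\,\hat u}}{\sigma},\qquad
\hat u=\frac{u-\av u}{\|u-\av u\|},
\label{coph}
\eeq
with $\hat u=0$ if $u$ is constant. Its maximum $c_*$ is non-negative. Let
\beq
L(u)=\|d-u\|^2
\eeq
and let $u^*$ be an ultrametric with the smallest loss $L_*$.

The minimum of $L(au+b)$ over $a\ge0$ and real $b$ is $\sigma^2[1-c_+(u)^2]$. Replacing the negative entries of $au+b$ by zero gives an ultrametric and does not increase the loss. Hence
\beq
L(u)\ge\sigma^2[1-c_+(u)^2],\qquad L_*=\sigma^2(1-c_*^2).
\label{Lc}
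\eeq

\subsection{Linkage algorithms}

Linkage can miss an almost perfect ultrametric structure. Take two families of $m/2$ languages, with distance 2 within a family and 3 across. Give each language one ``twin'' in the other family, and lower the distance between twins to 1. This is a metric, $\sigma^2=1/4+O(1/m)$, and the ratio in (\ref{kappa}) tends to 26. The tree of the two families has loss $O(1/m)$, so $c_*\to1$.

The single, complete and average linkages all begin by joining the twins. Their output is then constant on the four pairs that connect two couples of twins, where $d$ takes the values $2,2,3,3$. Thus $L(au+b)\ge1/4-O(1/m)$ for all real $a,b$, and $c\to0$.

\subsection{Results}

Our main result is the following.

\emph{Let $d$ satisfy (\ref{kappa}) and let $0<\delta\le1/2$. With probability at least $0.9$, the construction of Sec.~\ref{sec:method} returns a dendrogram with $L(u)\le L_*+\delta\sigma^2$, and therefore with}
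\beq
c_+(u)^2\ge c_*^2-\delta .
\label{main}
\eeq
\emph{The pairs to be discriminated are chosen in advance. Their number is}
\beq
O(m\kappa/\delta^2)+(\kappa/\delta)^{O(1)},
\label{runs}
\eeq
\emph{and the number of arithmetic operations is}
\beq
m\ln m\;\exp\!\big[O\big(\kappa\,\delta^{-3}\ln^2(\kappa/\delta)\big)\big].
\label{ops}
\eeq

In particular, $c(u)\ge c_*-\delta/c_*$ whenever $\delta<c_*^2$. We also prove three converse statements about methods that guarantee (\ref{main}) with probability $0.9$. In the first two, $\delta\le1/6$, $\kappa$ exceeds an absolute constant, and $m$ is large enough in terms of $\kappa$ and $\delta$.

(i) If the pairs are chosen in advance, at least a constant times $m\kappa/\delta^2$ runs are necessary.

(ii) If each pair may depend on the earlier outcomes, at least a constant times $m\kappa$ runs are necessary.

(iii) Under the gap exponential time hypothesis, there is a fixed $\delta>0$ for which no method takes time $e^{o(\kappa)}m^{O(1)}$, even if $d$ is a metric and is entirely known.

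\section{Construction of the dendrogram}
\label{sec:method}

\subsection{Method}

Let $C$ be a large absolute constant and put
\beq
s=\lceil C\kappa/\delta^2\rceil,\quad
T=\lceil C/\delta\rceil,\quad
K=\lceil3s\ln s\rceil .
\label{param}
\eeq
Then $s\ge\max(4,\kappa,T)$. All random draws below are uniform and independent.

\emph{Step 1: isolated languages.} For each $i$, estimate the mean distance $r_i=(m-1)^{-1}\sum_{j\ne i}d_{ij}$ by the average $\hat r_i$ over $s$ random partners $j\neq i$. If $\hat r=0$, return $u=0$. Otherwise choose the unit of distance so that $\|\hat r\|=1$.

The set $\cI=\{i:\hat r_i>s\}$ of ``isolated'' languages has at most $m/s^2$ elements. Let $z_i=\hat r_i$ on $\cI$ and $z_i=0$ elsewhere. Let $d'$ vanish on the pairs that meet $\cI$ and equal $d$ on the others. For any ultrametric $v$,
\beq
U[v]_{ij}=\max(v_{ij},z_i,z_j)\qquad(i\ne j)
\label{lift}
\eeq
is again an ultrametric.

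\emph{Step 2: candidates.} Put each language in one of $T$ random blocks $B_1,\dots,B_T$. For each $t$, draw a list $R_t$ of $s$ reference languages from the whole set. Run every $i\in B_t$ against every entry $j\in R_t\setminus B_t$.

A ``template'' consists of gaps and occupation numbers. The gaps $w_1,\dots,w_{K-1}$ are multiples of $s^{-1/2}$ in $[0,s]$. They define an ultrametric on the labels $1,\dots,K$,
\beq
W(k,l)=\max(w_k,\dots,w_{l-1})\qquad(k<l).
\eeq
The occupation numbers $n_{tk}$ are non-negative integers, multiples of $\lceil m/s^6\rceil$ for $k\ge2$, such that
\beq
\sum_kn_{tk}=|B_t|,\qquad \sum_{t,k}n_{tk}W(1,k)^2\le16m .
\label{occ}
\eeq

Take every template, and every way of guessing a label $\gamma_{tj}$ for each entry $j$ of each list $R_t$. In each block find the labels $a_i$ that maximize
\beq
\sum_{i\in B_t}\ \sum_{j\in R_t\setminus B_t}d'_{ij}\,W(a_i,\gamma_{tj}),
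\label{transport}
\eeq
under the constraint that label $k$ is used $n_{tk}$ times. Ties are broken within the block by a fixed rule. The resulting candidate is $U[v]$, with $v_{ij}=W(a_i,a_j)$. We add $u=0$ as a further candidate. Their total number is at most
\beq
N=1+(s^{3/2}+1)^K(s^6+1)^{KT}K^{sT}.
\eeq

\emph{Step 3: selection.} For a candidate $u$ define
\beq
\rho_i=\max\big(W(1,a_i),z_i\big),\qquad g_{ij}=\rho_i+\rho_j-u_{ij},
\label{gromov}
\eeq
with $\rho=g=0$ for the added candidate. Draw and run $O(\ln N)$ groups of $s^4$ random pairs, the same for all candidates. Average $d\min(g,s)$ in each group, and let $G$ be the median of these averages. Return the candidate with the smallest score
\beq
\|u\|^2-4\,\hat r\cdot\rho+2G .
\label{score}
\eeq

\subsection{Counting runs and operations}

No pair is chosen on the basis of a measured distance. Steps 1 and 2 use at most $2ms$ runs. Since $\ln N=O(Ts\ln^2s)$, Step 3 uses $O(s^7)$ runs. This proves (\ref{runs}).

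The maximization of (\ref{transport}) is a transportation problem with $K$ destinations. It is solved by successive shortest paths \cite{AMO}, inserting one language at a time. If the possible moves between each two labels are kept in a heap, an insertion costs $O(K^3\ln m)$ operations. The norm in (\ref{score}) is obtained by counting labels and sorting $z$. Each candidate thus costs $s^{O(1)}m\ln m$ operations, and (\ref{ops}) follows.

\section{Tree and ultrametric structure}
\label{sec:tree}

We now prove (\ref{main}). We deform the optimal tree, at a small cost, into one of the candidates, and then check that the selection is accurate. The hidden constants in this section do not depend on $C$.

\subsection{Scales}

The average over $o$ of $m^{-1}\sum_i(u^*_{io})^2$ is at most $\|u^*\|^2$. We can therefore fix a ``central'' language $o$ such that $h_i=u^*_{io}$ obeys $\|h\|\le\|u^*\|$. Optimality of $u^*$ under rescaling gives $\|u^*\|^2=\av{d\,u^*}$. Since $d\ge0$ and $u^*_{ij}\le h_i+h_j$, this is at most $2r\cdot h$. Hence
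\beq
\|h\|\le\|u^*\|\le2\|r\|,\qquad L(0)-L_*=\|u^*\|^2 .
\label{hnorm}
\eeq

The expectation of $\|\hat r-r\|^2/\sigma^2$ is at most $1/s$. With probability at least $35/36$, therefore,
\beq
\|\hat r-r\|\le6\Delta,\qquad\Delta\equiv\sigma/\sqrt s .
\label{rhat}
\eeq
From now on we fix an outcome of Step 1 with this property.

If $\|r\|>2\|\hat r\|$, then $\|r\|\le12\Delta$, and (\ref{hnorm}) gives $L(0)-L_*\lesssim\sigma^2/s$. In this case $u=0$ is already accurate enough. This also settles the case $\hat r=0$.

If $\hat r\ne0$, in our units $1\le\|r\|+6\Delta\lesssim\|d\|\le\sqrt\kappa\,\sigma$. Using $s\ge\kappa$ we get
\beq
\frac1s\lesssim\frac{\|d\|}s\le\Delta\lesssim\sigma^2\sqrt{\frac\kappa s},
\label{scales}
\eeq
and in particular $s^{-1/2}\lesssim\sigma$. Until Sec.~\ref{sec:select} we may assume $\|r\|\le2$, so that $\mu\le2$ and $\|h\|\le4$.

\subsection{Isolated languages}

A few very distant languages can carry much of the variance, and a sample is likely to miss them. We show that (\ref{lift}) treats them correctly. (Remote points are also peeled off in Ref.~\cite{AV}, for metric data and other objectives.)

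Let $\phi(i)=o$ on $\cI$ and $\phi(i)=i$ elsewhere, and define
\beq
v^*_{ij}=\min\big(s,u^*_{\phi(i)\phi(j)}\big),\qquad u'=U[v^*].
\eeq
We claim that $L(u')\le L_*+O(\Delta)$.

The set $\cQ=\cI\cup\{i:h_i>s\}$ has at most $17m/s^2$ elements. Let $\chi$ be the indicator of the pairs that meet $\cQ$. On all other pairs $u'=u^*$, so
\beq
L(u')-L_*=L(\chi u')-L(\chi u^*).
\eeq
Put $x_i=h_i$ and $y_i=\max(\hat r_i,s)$ on $\cQ$, and $x_i=y_i=0$ elsewhere. Both vectors are bounded by $f=h+\hat r$, and $\|f\|\le5$.

If $i\in\cQ$ and $j\notin\cQ$, then $|u^*_{ij}-x_i|\le h_j$. Moreover $u'_{ij}=y_i$. This is immediate for $i\in\cI$, while for $i\notin\cI$ one has $h_i>s\ge h_j$ and hence $u^*_{ij}=h_i>s$. If both $i$ and $j$ are in $\cQ$, the numbers $u^*_{ij}$, $u'_{ij}$, $x_i+x_j$ and $y_i+y_j$ all lie in $[0,f_i+f_j]$.

Thus $\chi u^*$ differs from $x_i+x_j$, and $\chi u'$ from $y_i+y_j$, by at most
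\beq
f_i\,1_{\cQ}(j)+f_j\,1_{\cQ}(i).
\eeq
This matrix has norm $O(1/s)$. The two replacements therefore change the losses by $O((1+\|d\|)/s)=O(\Delta)$.

By the Cauchy--Schwarz inequality, $\av{x_ix_j}\lesssim\|x\|^2|\cQ|/m\lesssim s^{-2}$. Expanding the square and using (\ref{rhat}),
\beq
L(\chi u^*)=\|d\|^2-4\,\hat r\cdot x+2\|x\|^2+O(\Delta),
\eeq
and likewise for $\chi u'$ and $y$. Consequently
\beq
L(u')-L_*=2\|y-\hat r\|^2-2\|x-\hat r\|^2+O(\Delta).
\eeq
On $\cI$ one has $y_i=\hat r_i$, on $\cQ\setminus\cI$ one has $\hat r_i\le y_i<x_i$, and elsewhere $y_i=x_i$. So $\|y-\hat r\|\le\|x-\hat r\|$, which proves the claim.

Let $\chi_\cI$ indicate the pairs that meet $\cI$. For $v\le s$, the values of $U[v]$ on these pairs do not depend on $v$. Hence $L(U[v])=\|d'-v\|^2-\|\chi_\cI v\|^2+\text{const}$. Since $v^*_{ij}\le h_j$ for $i\in\cI$, we have $\|\chi_\cI v^*\|\lesssim1/s$. It follows that every ultrametric $v\le s$ obeys
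\beq
L(U[v])-L_*\le\|d'-v\|^2-\|d'-v^*\|^2+O(\Delta).
\label{reduce}
\eeq

Finally, $L_*\le\sigma^2$ gives $\|u^*-\mu\|\le2\sigma$. Truncation at $s\ge\mu$ does not increase this norm. The pairs that meet $\cI$ contribute $O(1/s)$ to the norms of $v^*-\mu$ and of $A\equiv d'-\mu$. Therefore
\beq
\|A\|\lesssim\sigma,\qquad\|v^*-\mu\|\lesssim\sigma .
\label{norms}
\eeq

\subsection{Coarse graining}

We next approximate $v^*$ by a template. Order its leaves starting from $o$, and divide them from left to right into cells. When $n$ languages remain, the next cell takes $\lceil(n+m/s^2)/s\rceil$ of them, or all of them if there are fewer. Each cell but the last multiplies $n+m/s^2$ by at most $1-1/s$. There are thus at most $1+s\ln(1+s^2)\le K$ cells.

Let $\pi(i)$ be the first member of the cell of $i$, and $v'_{ij}=v^*_{\pi(i)\pi(j)}$. Fix a level $\tau\in[0,s)$ and call ``cut'' a gap larger than $\tau$. Let $p_\tau$ be the fraction of languages with $v^*_{oi}>\tau$. These are the languages that follow the first cut.

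Suppose a cell of length $\ell$ has a cut in its interior. Then $\ell\ge2$, so $\ell\le2(n+m/s^2)/s$. Also $n\le\ell+mp_\tau$. Since $s\ge4$, we obtain
\beq
\ell\le\ell_\tau\equiv4m\,(p_\tau+s^{-2})/s .
\eeq

Consider the pairs $i<j$ on which the two trees disagree at level $\tau$. If $v^*_{ij}>\tau\ge v'_{ij}$, the first cut after $\pi(i)$ lies inside the cell of $j$. This leaves at most $\ell_\tau$ choices of $j$ for each $i$. If $v'_{ij}>\tau\ge v^*_{ij}$, the last cut before $j$ lies inside the cell of $i$. This leaves at most $\ell_\tau$ choices of $i$ for each $j$. The fraction of disagreeing pairs is therefore $O(\ell_\tau/m)$.

For $a,b\ge0$ one has $(a-b)^2\le|a^2-b^2|$, which is the integral of $2\tau$ between $a$ and $b$. Using $v^*_{oi}\le h_i$, we find
\beq
\|v^*-v'\|^2\lesssim\int_0^s2\tau\,\frac{p_\tau+s^{-2}}s\,d\tau\le\frac{\|h\|^2+1}s .
\eeq

Label each language by the number of its cell. Take as gaps $w_k$ the distances $v^*$ between the first members of consecutive cells, rounded down to multiples of $s^{-1/2}$, and set the unused gaps to zero. Then, in each block, move languages to label 1 until the occupation numbers of the other labels are rounded down to multiples of $\lceil m/s^6\rceil$. At most $KTm/s^6\lesssim m/s^3$ languages move, and no entry changes by more than $s$.

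Call $a^0$ the resulting labels and $v^0$ the resulting ultrametric. Since $W(1,a^0_i)\le v^*_{oi}\le h_i$, condition (\ref{occ}) holds, and we have a legitimate template. Each of the three approximations has norm $O(s^{-1/2})$, so
\beq
\|v^0-v^*\|\lesssim s^{-1/2}.
\label{close}
\eeq
Together with (\ref{scales}) and (\ref{norms}), this gives
\beq
\|d'-v^0\|^2\le\|d'-v^*\|^2+O(\Delta).
\label{coarse}
\eeq

\subsection{Placing the languages}

Keep this template and define labelings $a^1,\dots,a^T$ recursively. The labeling $a^t$ agrees with $a^{t-1}$ outside $B_t$. On $B_t$ it is the maximizer of (\ref{transport}) for the guess $\gamma_{tj}=a^{t-1}_j$. Since all guesses are tried, $a^T$ produces a candidate $U[v^T]$. Notice that $R_t$ is independent of the blocks and of $a^{t-1}$.

The occupation numbers fix both $\av v$ and $\|v\|$. Hence
\beq
\|d'-v^T\|^2-\|d'-v^0\|^2=2\av{A\,(v^0-v^T)} .
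\label{drop}
\eeq
We write the right-hand side as a sum over the $T$ steps. At step $t$ we treat separately the pairs with one end and with both ends in $B_t$.

\emph{One end in the block.} Write $a=a^{t-1}$. For $i\in B_t$ define the local field
\beq
F_i(k)=\frac1m\sum_{j\notin B_t}A_{ij}\,[W(k,a_j)-W(1,a_j)] .
\eeq
Let $\hat F_i(k)$ be the same expression with $m^{-1}\sum_{j\notin B_t}$ replaced by $s^{-1}\sum_{j\in R_t\setminus B_t}$. Maximizing (\ref{transport}) is the same as maximizing the sum of the fields $\hat F_i$ at the new labels. Indeed, the subtracted term $W(1,a_j)$ does not involve these labels, and the term proportional to $\mu$ depends only on their occupation numbers.

The balls $D_\tau(k)=\{l:W(k,l)\le\tau\}$ are intervals of labels. By ultrametricity, $D_\tau(k)=D_\tau(1)$ for $\tau\ge W(1,k)$. Thus
\begin{multline}
W(k,l)-W(1,l)\\
=\int_0^{W(1,k)}\big[1_{D_\tau(1)}(l)-1_{D_\tau(k)}(l)\big]\,d\tau .
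\end{multline}
An interval is the difference of two initial segments. For all $k$ at once, therefore,
\beq
|\hat F_i(k)-F_i(k)|\le4\,W(1,k)\,Z_i ,
\label{field}
\eeq
where
\beq
Z_i=\max_l\Big|\frac1s\sum_{\substack{j\in R_t\setminus B_t\\a_j\le l}}A_{ij}
-\frac1m\sum_{\substack{j\notin B_t\\a_j\le l}}A_{ij}\Big| .
\eeq

We bound the second moment of $Z_i$ over the choice of $R_t$. By the symmetrization inequality \cite{VW}, at the cost of a factor 4 one may drop the second sum and give independent random signs to the terms of the first. Now fix $R_t$ and sort it by label. As $l$ varies, the sums are partial sums of independent centered variables. By Doob's inequality, the second moment of their maximum is at most 4 times that of the full sum. Hence $\mathbb{E}Z_i^2\le16(sm)^{-1}\sum_{j\ne i}A_{ij}^2$, and (\ref{norms}) gives
\beq
\mathbb{E}\|Z\|\le4\|A\|/\sqrt s\lesssim\Delta .
\label{Z}
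\eeq
Neither the number of labels nor the largest distance appears here. This is the reason why (\ref{runs}) is sharp.

Since the new labels maximize the estimated fields, the pairs under consideration lower $\av{Av}$ at step $t$ by
\begin{multline}
\frac2{m-1}\sum_{i\in B_t}\big[F_i(a^0_i)-F_i(a^T_i)\big]\\
\le\frac8{m-1}\sum_{i\in B_t}Z_i\,\big[W(1,a^0_i)+W(1,a^T_i)\big].
\end{multline}
By (\ref{occ}) and the Cauchy--Schwarz inequality, the sum of these bounds over $t$ is $O(\|Z\|)$.

\emph{Both ends in the block.} Let $\beta$ indicate the pairs that lie in a common block. Each of them changes only once, so their total contribution is
\beq
\av{\beta A\,(v^0-v^T)}\le2\,\|\beta A\|\,\|\beta(v^0-\mu)\| .
\label{inside}
\eeq
We used that $\|\beta(v-\mu)\|$, too, is fixed by the occupation numbers. The matrices $A$ and $v^*$ do not depend on the blocks, and $\mathbb{E}\beta_{ij}=1/T$. By (\ref{norms}), (\ref{close}) and the Cauchy--Schwarz inequality, the expectation of the right-hand side of (\ref{inside}) is $O(\sigma^2/T+\Delta)$.

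We have bounded (\ref{drop}) by a non-negative variable of expectation $O(\sigma^2/T+\Delta)$. Combine Markov's inequality with (\ref{scales}), (\ref{reduce}) and (\ref{coarse}). With probability at least $29/30$, some candidate obeys
\beq
L(u)-L_*\lesssim\Big(\sqrt{\frac\kappa s}+\frac1T\Big)\sigma^2 .
\label{good}
\eeq
In the case $\|r\|>2$, this holds for the candidate $u=0$.

\subsection{Choosing the tree}
\label{sec:select}

The number $\rho_i$ in (\ref{gromov}) is the distance in $u$ from $i$ to a fictitious language with label 1 and $z=0$. Thus $g/2$ is a Gromov product, and the triangle inequality for $u$ gives $0\le g_{ij}\le2\min(\rho_i,\rho_j)$. By (\ref{occ}), $\|\rho\|^2\le17$. We compare the score (\ref{score}) with
\beq
L(u)-\|d\|^2=\|u\|^2-4\,r\cdot\rho+2\av{d\,g}.
\eeq

Replacing $r$ by $\hat r$ costs $O(\Delta)$, by (\ref{rhat}). Next, $(g_{ij}-s)_+$ is at most $2\rho_i$ and vanishes unless $\rho_j>s/2$, so its norm is $O(1/s)$. Replacing $g$ by $\min(g,s)$ therefore costs $O(\|d\|/s)=O(\Delta)$.

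The average of $d\min(g,s)$ over one group has variance at most $\|d\|^2s^2/s^4\le\Delta^2$. It is thus within $2\Delta$ of its mean with probability at least $3/4$. The groups are independent of the candidates. By Hoeffding's inequality (the usual median-of-means argument), $O(\ln N)$ groups make $G$ accurate to $2\Delta$ for all candidates at once, with probability at least $29/30$.

All scores are then correct up to $O(\Delta)$, and the selected candidate also obeys (\ref{good}). The total probability of failure is at most $1/36+2/30<0.1$. For large $C$ in (\ref{param}) we obtain $L(u)\le L_*+\delta\sigma^2$, and (\ref{Lc}) completes the proof of (\ref{main}).

\section{Accuracy vs number of runs}
\label{sec:runs}

We prove statements (i) and (ii) by means of random matrices $d$. The internal randomness of the method can then be fixed. Throughout this section $m\to\infty$ with the other parameters held constant, and limits are in probability.

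\subsection{Pairs chosen in advance}

Let $\kappa\ge35$ and $\delta\le1/6$. Put $M=\lfloor1/(6\delta)\rfloor$ and $q=\lfloor\kappa M/7\rfloor\ge5M$. Independently, give each language one of $q$ families and one of two signs, uniformly at random. Declare each pair ``active'' with probability $1/M$. Set $d_{ij}=1$ across families. Within a family, set $d_{ij}=M$ if the pair is active and the signs differ, and $d_{ij}=0$ otherwise. Then
\beq
\|d\|^2\to1-\frac1q+\frac M{2q},\qquad
\sigma^2\to\frac M{2q}-\frac1{4q^2}.
\label{moments}
\eeq
The ratio of these limits is at most $6q/M<\kappa$, so (\ref{kappa}) holds.

Consider the ultrametric that is 0 when both family and sign agree, and 1 otherwise. It is the mean of $d$ given the families and signs. Its covariance with $d$ thus has the same limit as its variance, and
\beq
c_*^2\sigma^2\ge\frac1{2q}\Big(1-\frac1{2q}\Big)-o(1)\ge\frac{0.45}q-o(1).
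\label{planted}
\eeq

Suppose that at most $mqM/200$ pairs are run. Reveal to the method all the families, and which of its pairs are active. Reveal also the signs of the set $\cV$ of ends of those of its pairs that are active and lie within a family. This information determines all outcomes, and hence the output $u$. The remaining signs and activities are still independent, with their original laws. Since $\mathbb{E}|\cV|\le m/100$, we have $|\cV|\le m/10$ with probability at least $0.9$.

Let $\bar d$ be the mean of $d$ given the revealed information. It equals 1 across families. On a pair within a family that was not run it equals $1/2$, unless both ends are in $\cV$, in which case it is 0 or 1. The pairs that were run are a vanishing fraction. When $|\cV|\le m/10$, therefore,
\beq
\|\bar d-1\|^2\le\frac1{4q}+\frac1{10q}+o(1).
\eeq

Entries of $d$ on disjoint pairs are conditionally independent. Hence $\av{(d-\bar d)\hat u}$ has conditional mean zero and variance $O(M^2/m)$. By (\ref{coph}), $c\,\sigma=\av{(\bar d-1)\hat u}+o(1)$, so $c^2\sigma^2\le0.35/q+o(1)$. With (\ref{moments}) and (\ref{planted}) this gives
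\beq
c_*^2-c^2\ge\frac1{5M}-o(1)>\delta
\eeq
with probability at least $0.9-o(1)$. Since $qM\gtrsim\kappa/\delta^2$, statement (i) follows.

\subsection{Pairs chosen adaptively}

Here we adapt to the cophenetic coefficient the hidden-partition arguments used for flat clustering \cite{Bressan,GS}. Assign the languages at random to $q=\lfloor\kappa/2\rfloor$ families, with distance 0 within a family and 1 across. Then $c_*=1$, $\|d\|^2/\sigma^2\to q$ and $\sigma^2\to(q-1)/q^2$.

Let the method use $\lambda m$ runs. Reveal the family of a language as soon as it has taken part in a run with outcome 0, or in at least $q/2$ runs. Let $\cV$ be the set of revealed languages. Given the history and all the other families, the family of an unrevealed language is uniform on at least $q/2$ values. A pair with an unrevealed end thus has $d=0$ with conditional probability at most $2/q$. Each of the two rules reveals on average at most $4\lambda m/q$ languages, so $\mathbb{E}|\cV|\le8\lambda m/q$.

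Now $c\,\sigma\le\av{(1-d)|\hat u|}$. The pairs with an unrevealed end contribute at most $2/q$ on average. With probability tending to one, all families have at most $2m/q$ members. The pairs within $\cV$ then contribute at most $(2|\cV|/mq)^{1/2}$, by the Cauchy--Schwarz inequality. Hence
\beq
\mathbb{E}\,c_+\lesssim\sqrt{(1+\lambda)/q}+o(1).
\eeq
For large $\kappa$, the guarantee (\ref{main}) thus requires $\lambda\gtrsim\kappa$. This is statement (ii).

\subsection{The examples as discrimination errors}

Such matrices can arise from an ideal discriminator. Replace $d$ by $2m(d+1)$. This leaves all cophenetic coefficients unchanged and, in our examples, changes the ratio (\ref{kappa}) by a bounded factor. The numbers $\epsilon_{ij}=1/(1+d_{ij})$ are now below $1/(2m)$. Let each pair of languages share exactly one sentence, which has probability $2\epsilon_{ij}$ in both and occurs in no other language. Let all the remaining sentences be private. The smallest error in discriminating $i$ from $j$ is then exactly $\epsilon_{ij}$.

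\section{Conclusions}
\label{sec:concl}

We have shown that discrimination errors can be turned into a dendrogram whose cophenetic coefficient is arbitrarily close to the best one, while the usual linkages can give $c\to0$ when $c_*\to1$. The accuracy depends neither on the number of languages nor on the triangle inequality. For large sets, the number of runs per language, when they are planned in advance, is of order $\kappa/\delta^2$ and cannot be lowered. The same runs serve for any non-negative function of the errors that satisfies (\ref{kappa}), so the definition of distance can be changed without retraining.

The result has limitations. The constants are large, and the construction is not a practical substitute for linkage on 21 languages. The cophenetic coefficient is an average over pairs, and does not certify individual small subgroups. When $c_*$ is extremely close to 1, or when $\kappa$ is so large that (\ref{ops}) is prohibitive, the bound (\ref{ac}) can be the more useful one. The optimal dependence on $\delta$ remains open, both for the computing time and for adaptively chosen runs.

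\appendix

\section{Computing time}
\label{sec:time}

We prove statement (iii). We use the gap exponential time hypothesis \cite{Dinur,MR} in its bounded-occurrence form. It concerns 3-SAT formulas with $n$ clauses, in which each variable occurs in at most $B$ clauses. It asserts that, for some constants $B$ and $0<\alpha<1$, no randomized algorithm can distinguish in time $e^{o(n)}$ the satisfiable formulas from those in which every assignment violates at least $\alpha n$ clauses. Hidden constants may now depend on $B$ and $\alpha$.

We may assume that two clauses share at most one variable. To arrange this, replace each clause $l_1\vee l_2\vee l_3$ by $y_1\vee y_2\vee y_3$ and the three clauses $\bar y_k\vee l_k$, with new variables $y_k$. The least number of violated clauses does not change, so only the constants are affected.

\emph{From formulas to graphs.} For each variable take a clique (a ``hub'') of $b=\lceil3B/\alpha\rceil$ vertices. For each clause take one vertex, joined to the whole hubs of its variables and to the clauses with which it shares a literal. The graph has $m$ vertices, with $m$ of order $n$, and maximum degree $\Gamma=O(1)$. Let $\omega$ be the largest number of edges inside the parts of a partition into cliques. Let $\omega_0$ be the number of edges inside the hubs, plus $bn$.

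If the formula is satisfiable, each clause can join the hub of a variable that satisfies it. Hence $\omega\ge\omega_0$.

In the opposite case, take any partition into cliques. Each clique meets at most one hub. Let the largest piece of hub $x$ have $b-p_x$ vertices. Then at least $bp_x/2\ge Bp_x$ edges of this hub are lost, while its other pieces keep at most $Bp_x$ edges to clauses.

The clauses that lie with the largest piece are pairwise adjacent and share only the variable $x$. They therefore contain the same literal, and one value of $x$ satisfies them all. Over all hubs there are thus at most $(1-\alpha)n$ such clauses. Finally, there are at most $3Bn/2$ edges between clauses. Hence
\beq
\omega\le\omega_0-\alpha bn+3Bn/2\le\omega_0-\alpha bn/2 .
\label{gap}
\eeq

\emph{From graphs to distances.} Let $J_{ij}=1$ on the edges, $J_{ij}=-\Gamma$ on the non-adjacent pairs with a common neighbor, and $J_{ij}=0$ otherwise. Put $d=\Gamma+2-J$. This is a metric, because its entries lie in $[\Gamma+1,2\Gamma+2]$. The quantity
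\beq
V=\sum_{i<j}(d_{ij}-\mu)^2=\sum_{i<j}J_{ij}^2+O(1)
\eeq
is of order $m$, so one can take $\kappa=O(m)$. Write $S=\Gamma+2-u$. By (\ref{Lc}),
\beq
c_*^2V=\max_u\sum_{i<j}\big(2J_{ij}S_{ij}-S_{ij}^2\big)+O(1).
\label{gain}
\eeq
Taking for $S$ the indicator of a partition into cliques shows that the maximum is at least $\omega$. We bound it from above level by level.

The pairs with $S>0$ contribute $2\int_0^\infty\sum_{S>\tau}(J-\tau)\,d\tau$. The pairs with $S>\tau$ are those inside the classes of a partition. Suppose they include $e$ edges and $\nu$ pairs with $J=-\Gamma$. Isolating one end of each of the latter removes at most $\Gamma\nu$ edges and leaves disjoint cliques, so $e-\Gamma\nu\le\omega$. The integrand is therefore at most $(1-\tau)_+\,\omega$, and the contribution is at most $\omega$.

The pairs with $S<0$ contribute $2\int_0^\infty\sum_{S<-\tau}(-J-\tau)\,d\tau$. The pairs with $S<-\tau$ are those across the classes of a partition. Suppose $k$ vertices lie outside the largest class. Then there are at least $km/2$ such pairs, and each meets one of these vertices. With $\Gamma'=\max_i\sum_j|J_{ij}|=O(1)$, the integrand is at most $m(\Gamma'-\tau m/2)_+$. The contribution is at most $2\Gamma'^2$.

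We conclude that $c_*^2V=\omega+O(1)$. A dendrogram that satisfies (\ref{main}) determines $\omega$ up to $\delta V+O(1)$. For a small fixed $\delta$ and large $n$, this is less than the gap in (\ref{gap}). A method with computing time $e^{o(\kappa)}m^{O(1)}$ would thus distinguish the two kinds of formulas in time $e^{o(n)}$, against the hypothesis.

\end{document}
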